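\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,enumitem,hyperref}
\setlist[enumerate]{label=\emph{(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\RR{\mathbb R}
\newcommand\HH{\mathcal H}
\newcommand\TT{\mathcal T}
\newcommand\KK{\mathcal K}
\newcommand\NN{\mathcal N}
\newcommand\II{\mathcal I}
\newcommand\FF{\mathcal F}
\newcommand\ee{\mathfrak e}
\newcommand\e{\varepsilon}
\newcommand\ud{\,\mathrm d}
\newcommand\ddt{\frac{\mathrm d}{\mathrm dt}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[2-solitary waves with arbitrary bound states]{2-solitary waves with arbitrary bound states for nonlinear damped Klein-Gordon equations}
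\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study solutions of
\[ \partial_{tt}u+2\alpha\partial_tu-\Delta u+u-|u|^{p-1}u=0 \]
on $\RR^N$ that split into two bound states as $t\to\infty$, for all $N\ge1$ and all energy subcritical $p>1$. The bound states may be excited, non-radial or degenerate.

When the two profiles converge, we prove that their distance $r(t)$ obeys an exact law: $r^{(N-1)/2}e^r/t$ has a limit, given explicitly by the product of the two tails. For any two radial states, the tails must therefore have opposite signs, and $r=\log t-\frac{N-1}2\log\log t+c_0+o(1)$. This behavior is not shared by all 2-solitary waves: in dimension five we construct infinitely many other separation laws.

For non-degenerate radial states, in particular for ground states, the 2-solitary waves form locally a $C^1$ manifold, and any two of them are exponentially close up to the symmetries of the equation.
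\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}
Let $N\ge1$ and $\alpha>0$. This paper deals with the equation
\begin{equation}\label{nlkg}
u_{tt}+2\alpha u_t-\Delta u+u-f(u)=0,\qquad (t,x)\in\RR\times\RR^N,
\end{equation}
where $f(u)=|u|^{p-1}u$, $p>1$ and $(N-2)p<N+2$. We write $\vec u=(u,u_t)\in\HH=H^1\times L^2$, $F(u)=\frac1{p+1}|u|^{p+1}$ and
\[ \ee(\vec u)=\tfrac12\big(u_t^2+|\nabla u|^2+u^2\big)-F(u),\qquad E(\vec u)=\int\ee(\vec u),\qquad J(u)=E(u,0). \]
Along a solution,
\begin{equation}\label{energy}
\ddt E(\vec u)=-2\alpha\|u_t\|_{L^2}^2 .
\end{equation}

A \emph{bound state} is a non-zero solution $W\in H^1$ of $J'(W)=-\Delta W+W-f(W)=0$. The positive radial one is the ground state $Q$. Since $J(W)>0$, exactly one translate of $W$ is \emph{centered}, meaning that $\int x\,\ee(W,0)=0$. Radial states are centered. Set
\[ q(r)=r^{-\frac{N-1}2}e^{-r},\qquad \kappa=\tfrac12(2\pi)^{-\frac{N-1}2},\qquad \phi_W(\omega)=\int e^{\omega\cdot x}f(W(x))\ud x\quad(|\omega|=1). \]
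The smooth function $\phi_W$ describes the tail of $W$:
\begin{equation}\label{tail}
W(r\omega)=\kappa\big(\phi_W(\omega)+o(1)\big)q(r)\quad\text{as }r\to\infty .
\end{equation}
If $W$ is radial, $\phi_W$ is a non-zero constant, with the sign of $W$ near infinity. In general $\phi_W$ may vanish.

C\^ote, Martel, Yuan and Zhao \cite{CMYZ} studied the solutions that split into two copies of $\pm Q$, for $N\le5$ and $p>2$. They proved that the signs are opposite, that the distance is $\log t-\frac{N-1}2\log\log t+c_0+o(1)$, and that the initial data form locally a Lipschitz manifold of codimension two. Our aim is to find what remains true for arbitrary bound states, dimensions and exponents.

\subsection{Main results}
\begin{definition}\label{def}
A solution $\vec u\in C([T,\infty),\HH)$ of \eqref{nlkg} is a \emph{2-solitary wave} if there are a compact set $\KK\subset H^1$ of bound states, elements $W_1^t,W_2^t\in\KK$ and continuous paths $\xi_1(t),\xi_2(t)$ such that, as $t\to\infty$,
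\[ \Big\|u(t)-\sum_{k=1,2}W_k^t(\cdot-\xi_k(t))\Big\|_{H^1}+\|u_t(t)\|_{L^2}\to0,\qquad|\xi_1(t)-\xi_2(t)|\to\infty. \]
It \emph{has profiles} $(W_1,W_2)$ if one can take $W_k^t=W_k$ for all $t$. In this case we always choose $W_1$ and $W_2$ centered.
\end{definition}

For a pair $(W_1,W_2)$ we write $J_k=J(W_k)$ and
\[ \Lambda(\omega)=-\frac\kappa{2\alpha}\Big(\frac1{J_1}+\frac1{J_2}\Big)\phi_{W_1}(-\omega)\,\phi_{W_2}(\omega). \]
Our main theorem makes no assumption on the two bound states.

\begin{theorem}[Description of 2-solitary waves]\label{th:1}
Let $\vec u$ be a 2-solitary wave with profiles $(W_1,W_2)$, and let $r=|\xi_1-\xi_2|$. The following two limits exist and are equal:
\[ \lambda:=\lim_{t\to\infty}\frac{r(t)^{\frac{N-1}2}e^{r(t)}}t=\lim_{t\to\infty}\Lambda\Big(\frac{\xi_1(t)-\xi_2(t)}{r(t)}\Big)\ \ge0 . \]
\begin{enumerate}
\item If $\lambda>0$, then
\begin{equation}\label{law}
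r(t)=\log t-\frac{N-1}2\log\log t+\log\lambda+o(1),
\end{equation}
and there is a unit vector $\omega_\infty$ with $\Lambda(\omega_\infty)=\lambda$ such that
\begin{equation}\label{dir}
\frac{\xi_1(t)}{\log t}\to\frac{J_2}{J_1+J_2}\,\omega_\infty,\qquad\frac{\xi_2(t)}{\log t}\to-\frac{J_1}{J_1+J_2}\,\omega_\infty .
\end{equation}
\item If $\lambda=0$, then $r(t)-\log t+\frac{N-1}2\log\log t\to-\infty$.
\end{enumerate}
\end{theorem}

For radial states $\Lambda$ is a non-zero constant, which gives the following.

\begin{corollary}\label{cor}
Let $W_1,W_2$ be radial bound states. If they have the same sign near infinity, no 2-solitary wave has profiles $(W_1,W_2)$. Otherwise, every 2-solitary wave with these profiles satisfies \eqref{law} and \eqref{dir} with $\lambda=\Lambda$.
\end{corollary}

One might expect all 2-solitary waves to follow \eqref{law} up to a bounded error. This is false, even in the range of $N$ and $p$ considered in \cite{CMYZ}.

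\begin{theorem}[Other separation laws]\label{th:2}
Let $N=5$ and $1<p<\frac73$. For every integer $\ell\ge1$, there is a 2-solitary wave such that
\[ |\xi_1(t)-\xi_2(t)|=\log t-(2+2\ell)\log\log t+O(1). \]
\end{theorem}

We turn to existence and classification. A radial bound state $W$ is \emph{non-degenerate} if the kernel of $-\Delta+1-f'(W)$ is spanned by the $\partial_{x_i}W$. This is true of $\pm Q$ for all $N$ and $p$ \cite{K,CGNT}. See \cite{AWY} for sign-changing examples with $p$ close to the critical exponent.

Let $W_1,W_2$ be radial and non-degenerate, and let $L_k=-\Delta+1-f'(W_k)$. For each $k$, take an orthonormal basis of eigenfunctions of the negative spectral subspace of $L_k$. List these functions together as $Y_1,\dots,Y_m$, so that $m$ is the sum of the two Morse indices. If $Y_j$ comes from $L_k$, write its eigenvalue as $-\nu_j(\nu_j+2\alpha)$ with $\nu_j>0$. For $\xi=(\xi_1,\xi_2)$, set
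\[ Y_j^\xi=Y_j(\cdot-\xi_k),\qquad\vec Y_j^\xi=(Y_j^\xi,\nu_jY_j^\xi),\qquad W_k^\xi=W_k(\cdot-\xi_k). \]

\begin{theorem}[Classification of 2-solitary waves]\label{th:3}
Let $W_1,W_2$ be non-degenerate radial bound states with opposite signs near infinity. There exist $C,\delta>0$ and a Lipschitz map of class $C^1$
\[ H:\big\{(\xi,\vec\varphi)\in\RR^{2N}\times\HH:\ |\xi_1-\xi_2|>\delta^{-1},\ \|\vec\varphi\|_\HH<\delta\big\}\to\RR^m, \]
with $|H(\xi,\vec\varphi)|\le C(\|\vec\varphi\|_\HH+e^{-|\xi_1-\xi_2|/2})$, such that the following holds for $|h|\le2C\delta$. The solution with initial data
\begin{equation}\label{data}
(W_1^\xi+W_2^\xi,0)+\sum_{j=1}^mh_j\vec Y_j^\xi+\vec\varphi
\end{equation}
is a 2-solitary wave with profiles $(W_1,W_2)$ if and only if $h=H(\xi,\vec\varphi)$.
\end{theorem}

Set $\beta=1$ if $p>2$. If $p\le2$, fix any $\beta\in(\frac12,\frac p2)$.

\begin{theorem}[Asymptotic uniqueness]\label{th:4}
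Let $W_1,W_2$ be non-degenerate radial bound states.
\begin{enumerate}
\item If the convergences of Definition~\ref{def} hold with $W_k^t=W_k$ along one sequence $t_n\to\infty$, then $\vec u$ is a 2-solitary wave with profiles $(W_1,W_2)$. Moreover, for suitable centers $\xi(t)$,
\[ \big\|\vec u(t)-(W_1^{\xi(t)}+W_2^{\xi(t)},0)\big\|_\HH\lesssim t^{-\beta}. \]
\item If the signs near infinity are opposite, there exist $\mu>0$ and a 2-solitary wave $\vec U$ with profiles $(W_1,W_2)$, invariant under the isometries fixing each point of the $x_1$-axis, with the following property. For every 2-solitary wave $\vec u$ with these profiles, there are $\tau\in\RR$ and an isometry $S$ of $\RR^N$ such that, for large $t$,
\[ \|\vec u(t)-\vec U(t+\tau)\circ S\|_\HH\lesssim e^{-\mu t}. \]
\end{enumerate}
\end{theorem}

Taking $W_1,W_2\in\{Q,-Q\}$, we recover the three theorems of \cite{CMYZ} without their restrictions on $N$ and $p$; the rate $t^{-1}$ becomes $t^{-\beta}$ when $p\le2$. The $C^1$ regularity and Theorem~\ref{th:4}~(ii) go beyond \cite{CMYZ} even for $p=3$.

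\begin{remark}
Some questions remain open. For degenerate or non-radial profiles, Theorem~\ref{th:1} assumes convergence for all large times, and we do not decide which pairs occur. The solutions of Theorem~\ref{th:2} converge to a fixed pair of bound states along a sequence of times, which is the notion used in \cite{CMYZ}. We do not know whether they have profiles in the sense of Definition~\ref{def}.
\end{remark}

\subsection{Previous results}
Bounded global solutions of \eqref{nlkg} split into bound states along sequences of times, under conditions on $N$ and $p$ \cite{F,LZ}. Convergence for all times is known for radial solutions \cite{BRS} and in dimension one \cite{CMY}. The first multi-solitary waves were constructed by Feireisl \cite{F}. After \cite{CMYZ}, Ishizuka and Nakanishi \cite{IN} classified the dynamics near two ground states of opposite signs. Configurations of three or more ground states were studied by C\^ote and Du \cite{CD} and by Ishizuka \cite{I1,I2,I3,I4}. These descriptions of multi-solitary waves concern the ground state and $p>2$. For excited states, the closest work is that of C\^ote and Yuan \cite{CY}. It treats a \emph{single} bound state, under assumptions on the kernel of the linearized operator.

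Modulation around a general bound state is obstructed by this kernel, and our proof of Theorem~\ref{th:1} does not use it. We follow instead the center of energy of each wave. By the local conservation laws, its velocity is the flux of the stress tensor through a large sphere, up to errors that are quadratic in the dissipation and hence integrable in time. To compute the flux, we replace $u(t)$ by a nearby function that solves the stationary equation exactly outside two fixed-size balls.

Several tools are borrowed. The center of energy is classical for Lorentz invariant equations. The auxiliary function is a localized proximal point in the sense of Moreau \cite{Mo}, the weights are those of Agmon \cite{Ag}, and the modified energy is in the spirit of \cite{HJ,CMYZ}. The proof of Theorem~\ref{th:2} combines a threshold argument under odd symmetry, in the spirit of \cite{F}, with the sets of Payne and Sattinger \cite{PS} and symmetry classes of the type used in \cite{BW,LU,Cl}. Section~\ref{S:4} uses the topological argument of \cite{CMM,CMYZ}, an orthogonality condition found in \cite{I1,I4}, and invariant cones as in \cite{BJ}.

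Section~\ref{S:2} derives the equation of the centers. Section~\ref{S:3} contains the proofs of Theorems~\ref{th:1} and~\ref{th:2}, and Section~\ref{S:4} those of Theorems~\ref{th:3} and~\ref{th:4}.

\subsection{Recollection on bound states and on the Cauchy problem}\label{S:1.4}
The functional $J$ is $C^2$ on $H^1$, and $J''$ is uniformly continuous on bounded sets. Bound states belong to $H^3$ and satisfy $|W|+|\nabla W|\lesssim\langle x\rangle^{-\frac{N-1}2}e^{-|x|}$, uniformly on compact sets of bound states.

Let $G$ be the fundamental solution of $1-\Delta$. For $y=|y|\omega$ with $|y|$ large, and $|y+h|\ge1$,
\begin{equation}\label{green}
\big|\nabla G(y+h)+\kappa q(|y|)e^{-\omega\cdot h}\omega\big|\lesssim|y|^{-1}q(|y|)\langle h\rangle^{N+1}e^{|h|}.
\end{equation}
For $|h|^2\le|y|$, this follows from the expansion of $G$ at infinity. Otherwise both terms on the left are $O(e^{-|y|+|h|})$. The analogous formula for $G$ and the identity $W=G*f(W)$ give \eqref{tail}. If $W$ is radial, the maximum principle shows that it has a constant sign near infinity and then that $|W|\gtrsim G$ there. Hence $\phi_W\ne0$.

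We use the standard subcritical Cauchy theory; see \cite{GV1,GV2,BRS}, and note that the change of unknown $e^{\alpha t}u$ removes the damping. Data of norm at most $B$ in $\HH$ give a unique solution in the Strichartz class on an interval $[0,\tau(B)]$, and this solution depends continuously on the data. It is bounded by a constant $C(B)$ in $C_t\HH$ and, for $N\ge3$, in $L_{t,x}^{2(N+1)/(N-2)}$. It satisfies, in the sense of distributions,
\begin{equation}\label{cons}
\partial_t\ee=\dv(u_t\nabla u)-2\alpha u_t^2,\qquad(\partial_t+2\alpha)(u_t\nabla u)=\dv\Theta,
\end{equation}
where $\Theta(\vec u)=\nabla u\otimes\nabla u+(u_t^2-\ee(\vec u))\Id$.

\section{Dynamics of two solitary waves}\label{S:2}

Fix a compact set $\KK$ of bound states. Let $\TT_\delta$ be the set of $\vec u\in\HH$ such that $\|\vec u-(R,0)\|_\HH<\delta$ for some
\[ R=W_1(\cdot-\xi_1)+W_2(\cdot-\xi_2),\qquad W_k\in\KK,\qquad|\xi_1-\xi_2|>\delta^{-1}. \]
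The number $\delta$ is small, and $o(1)$ denotes quantities tending to $0$ with $\delta$, uniformly on $\TT_\delta$. We write $\mu$ for small positive constants. Set
\[ D=\|u_t\|_{L^2}+\|J'(u)\|_{H^{-1}}, \]
so that $D=o(1)$.

\subsection{Decomposition}
Let $\chi_0:\RR^N\to[0,1]$ be smooth and radial, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$.

\begin{lemma}\label{le:dec}
There exist $\varrho,M,\delta_*>0$ such that the following hold for $\vec u\in\TT_\delta$.
\begin{enumerate}
\item \emph{Centers.} There is a unique $z_k\in B(\xi_k,\varrho/2)$ such that
\[ \int(x-z_k)\chi_0\Big(\frac{x-z_k}\varrho\Big)u^2\ud x=0. \]
Along a solution, $z_k$ is $C^1$ and $|\dot z_k|\lesssim\|u_t\|_{L^2}$.
\item \emph{Convexity.} Let $\chi=\sum_k\chi_0((x-z_k)/\varrho)$. If $\|\varphi-u\|_{H^1}\le\delta_*$, then
\begin{equation}\label{convex}
\langle(J''(\varphi)+M\chi)h,h\rangle\ge\tfrac12\|h\|_{H^1}^2\quad\text{for all }h\in H^1.
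\end{equation}
\item \emph{Stationary part.} There is a unique decomposition $u=v+\psi$ with
\begin{equation}\label{eq:v}
J'(v)=M\chi\psi,\qquad\|\psi\|_{H^1}\le\delta_*.
\end{equation}
One has $\|\psi\|_{H^1}\approx\|J'(u)\|_{H^{-1}}$ and $v\in H^2$. Along a solution, $v\in C^1_tH^1\cap C_tH^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) At $z_k=\xi_k$, the integral is bounded independently of $\varrho$ when $\delta$ is small. For large $\varrho$, its derivative in $z_k$ is uniformly close to $-\|W_k\|_{L^2}^2\Id$ on $B(\xi_k,\varrho/2)$. So it has a unique zero there, at a distance from $\xi_k$ bounded independently of $\varrho$. In particular, the pair $\{z_1,z_2\}$ depends only on $u$. The implicit function theorem gives the last claim.

(ii) For $M$ and $\varrho$ large, $f'(R)\le M\chi+\frac14$. This gives \eqref{convex} for $\varphi=R$ with the constant $\frac34$, and we use the uniform continuity of $J''$.

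(iii) By \eqref{convex}, the functional $\varphi\mapsto J(\varphi)+\frac M2\int\chi(\varphi-u)^2$ is uniformly convex on the ball $\|\varphi-u\|_{H^1}\le\delta_*$. Its derivative at $u$ is $J'(u)$. Its minimizer $v$ therefore satisfies $\|v-u\|_{H^1}\le2\|J'(u)\|_{H^{-1}}<\delta_*$, and it is the only critical point in the ball. The identity
\[ J'(u)=\Big(\int_0^1J''(v+s\psi)\ud s+M\chi\Big)\psi \]
gives the equivalence of norms. The regularity of $v$ follows from subcritical elliptic regularity, and from the implicit function theorem applied to $J'(v)+M\chi v=M\chi u$, since $u\in C^1_tL^2$.
\end{proof}

From now on in this section, $r=|z_1-z_2|$ and $d(x)=\min_k|x-z_k|$.

\subsection{Energy estimates}
\begin{lemma}\label{le:ener}
There exist $\eta\in(0,\frac12)$ and $\mu>0$ with the following property. Let $\vec u$ be a solution that belongs to $\TT_\delta$ on a subinterval of $[0,\infty)$. Let $w=1$ or $w=e^{\eta\min(d,t)}$, and set $\NN^2=\|wu_t\|_{L^2}^2+\|w\psi\|_{H^1}^2$. There is a function $\II(t)\approx\NN^2(t)$ such that
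\begin{equation}\label{eq:I}
\dot\II\le-\mu\II+C\|u_t\|_{L^2}^2.
\end{equation}
For $w=1$, one has $\II\approx D^2$.
\end{lemma}

\begin{proof}
At each time $w$ is bounded. Moreover $|w_t|+|\nabla w|\lesssim\eta w$, and $w\lesssim1$ on the support of $\chi$. Differentiating \eqref{eq:v} gives
\[ (J''(v)+M\chi)v_t=M\chi u_t+M\chi_t\psi. \]
We test this against $w^2v_t$ and use \eqref{convex} with $h=wv_t$. For small $\eta$, we obtain
\begin{equation}\label{vt}
\|wv_t\|_{H^1}\lesssim\|u_t\|_{L^2}.
\end{equation}
By \eqref{eq:v}, equation \eqref{nlkg} reads $u_{tt}+2\alpha u_t=\Delta\psi-(1+M\chi)\psi+f(u)-f(v)$. Define $\II=\int w^2\,\mathfrak i$, where
\[ \mathfrak i=\tfrac12u_t^2+\alpha u_t\psi+\alpha^2\psi^2+\tfrac12|\nabla\psi|^2+\tfrac12(1+M\chi)\psi^2-\big[F(u)-F(v)-f(v)\psi\big]. \]
Using $\psi_t=u_t-v_t$, we find
\begin{align*}
\partial_t\mathfrak i&=\dv\big((u_t+\alpha\psi)\nabla\psi\big)-\alpha\Big\{u_t^2+|\nabla\psi|^2+(1+M\chi)\psi^2-(f(u)-f(v))\psi\Big\}\\
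&\quad-\nabla\psi\cdot\nabla v_t-\big[(1+2\alpha^2+M\chi-f'(v))\psi+\alpha u_t\big]v_t+\tfrac M2\chi_t\psi^2 .
\end{align*}
This is justified by \eqref{cons} for the part $\ee(\vec u)$ of $\mathfrak i$, and by the regularity of $v$ for the rest.

Apply Taylor's formula and \eqref{convex} with $\varphi=v+s\psi$ and $h=w\psi$. For small $\eta$, both $\II$ and the integral of $w^2$ times the braces are comparable to $\NN^2$. The terms containing a derivative of $w$ are $O(\eta\NN^2)$. By \eqref{vt}, the second line contributes $O(\NN\|u_t\|_{L^2})$. Fixing $\eta$ small gives \eqref{eq:I}.
\end{proof}

\begin{remark}\label{rk:bounded}
Let $\vec u$ be any global solution that is bounded in $\HH$, and take $\delta_*>2\sup_t\|J'(u)\|_{H^{-1}}$. By the Gagliardo--Nirenberg inequality and subcriticality, \eqref{convex} holds with $\chi=1$ and $M$ large. The proofs above then apply with $\chi=w=1$. Since $\int^\infty\|u_t\|_{L^2}^2<\infty$ by \eqref{energy}, it follows from \eqref{eq:I} that $D(t)\to0$.
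\end{remark}

\subsection{Nonlinear interactions}
Fix $\gamma$ and $\gamma'$ such that
\[ \max\Big(\frac2{p+1},\,1-\eta\Big)<\gamma<1,\qquad1<\gamma'<p\gamma . \]
Let $\zeta_k=\zeta(|x-z_k|-r/2)$, where $\zeta$ is smooth, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. The derivatives of $\zeta_k$ are supported in the shell $\Sigma_k=\{-2\le|x-z_k|-r/2\le-1\}$. Set
\[ g=(1-\Delta)v=f(v)+M\chi\psi,\qquad g_k=g\,\mathbf 1_{B(z_k,r/2-3)}, \]
and define the force
\[ \FF=\iint g_1(x)\,\nabla G(x-\tilde x)\,g_2(\tilde x)\ud x\ud\tilde x . \]

\begin{lemma}\label{le:force}
The following hold in $\TT_\delta$.
\begin{enumerate}
\item \emph{Decay.} One has $\|e^{\gamma d}v\|_{H^1}\lesssim1$ and $\int e^{\gamma'|x|}\,|g_k(x+\xi_k)-f(W_k(x))|\ud x=o(1)$.
\item \emph{Flux.} One has $\int\Theta(v,0)\nabla\zeta_k=(-1)^{k+1}\FF+O(e^{-(p+1)\gamma r/2})$.
\item \emph{Asymptotics.} Let $y_k=z_k+O(1)$ and $y=y_1-y_2=|y|\omega$. Then
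\[ \FF=-\kappa\Big(\int g_1e^{-\omega\cdot(x-y_1)}\Big)\Big(\int g_2e^{\omega\cdot(x-y_2)}\Big)q(|y|)\,\omega+O\Big(\frac{q(|y|)}{|y|}\Big). \]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $w_n=\min(e^{\gamma d},n)$. Testing \eqref{eq:v} against $w_n^2v$ gives
\[ (1-\gamma^2)\|w_nv\|_{H^1}^2\le\int|v|^{p-1}(w_nv)^2+C\le\int|R|^{p-1}(w_nv)^2+o(1)\|w_nv\|_{H^1}^2+C. \]
One has $|R|^{p-1}\le\frac12(1-\gamma^2)$ except on a set where $d\lesssim1$. So $\|w_nv\|_{H^1}\lesssim1$, and we let $n\to\infty$. By the Sobolev inequality,
\begin{equation}\label{gdec}
\|e^{p\gamma d}g\|_{L^{(p+1)/p}}\lesssim1 .
\end{equation}
Also $g_k(\cdot+\xi_k)-f(W_k)=o(1)$ in $L^{(p+1)/p}$ on every fixed ball. H\"older's inequality gives the second claim.

(ii) Let $v_k=G*g_k\in H^2$ and $v_0=v-v_1-v_2$. By \eqref{gdec} and the embedding $L^{(p+1)/p}\subset H^{-1}$, we have $\|v_0\|_{H^1}\lesssim e^{-p\gamma r/2}$. By (i),
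\begin{equation}\label{shell}
\|v\|_{H^1(\Sigma_k)}+\|v\|_{L^{p+1}(\Sigma_k)}\lesssim e^{-\gamma r/2}.
\end{equation}
Up to the stated error, we may thus replace $\Theta(v,0)$ by $\Theta_0(v_1+v_2)$, where
\[ \Theta_0(\varphi)=\nabla\varphi\otimes\nabla\varphi-\tfrac12(|\nabla\varphi|^2+\varphi^2)\Id. \]
Since $\dv\Theta_0(\varphi)=(\Delta\varphi-\varphi)\nabla\varphi$ and $\int g_1\nabla v_1=0$,
\[ \int\Theta_0(v_1+v_2)\nabla\zeta_1=\int g_1\nabla(v_1+v_2)=\FF. \]
For $k=2$ the sign changes because $\nabla G$ is odd.

(iii) The supports of $g_1$ and $g_2$ are at distance at least $6$. We apply \eqref{green} with $h=(x-y_1)-(\tilde x-y_2)$ and integrate the error using (i).
\end{proof}

\subsection{Equation of the centers of energy}
\begin{proposition}\label{pr:ode}
Let $\vec u$ be a 2-solitary wave. For large $t$, define $E_k$ and $y_k$ by
\begin{equation}\label{def:y}
E_k=\int\zeta_k\,\ee,\qquad\int\zeta_k\big[2\alpha(x-y_k)\ee-u_t\nabla u\big]=0 .
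\end{equation}
Then $E_k-J(W_k^t)\to0$ and $y_k-\xi_k=O(1)$. If $W_k^t$ is centered, then $y_k-\xi_k\to0$. Moreover, there exist $\theta>1$ and functions $\epsilon_k$, integrable near $t=+\infty$, such that
\begin{equation}\label{ode}
2\alpha E_k\,\dot y_k=(-1)^{k+1}\FF+O(e^{-\theta r})+\epsilon_k(t).
\end{equation}
\end{proposition}

\begin{proof}
We use Lemma~\ref{le:ener} with $w=e^{\eta\min(d,t)}$. By \eqref{energy}, $\|u_t\|_{L^2}^2$ is integrable in time. So \eqref{eq:I} gives
\[ \NN(t)\to0,\qquad\int^\infty\NN^2\ud t<\infty. \]
Since $\dot z_k\to0$, we have $r=o(t)$. Hence $w=e^{\eta|x-z_k|}$ on the support of $\zeta_k$ for large $t$. By Lemma~\ref{le:force}~(i) and $\eta<\gamma$,
\[ \int\zeta_ke^{2\eta|x-z_k|}\big(|\ee|+|u_t\nabla u|\big)\lesssim1. \]
This bound and the convergence in Definition~\ref{def} prove the claims on $E_k$ and $y_k-\xi_k$.

Now differentiate \eqref{def:y} using \eqref{cons}. The two terms $\pm2\alpha\int\zeta_ku_t\nabla u$ cancel, and we obtain
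\begin{align*}
2\alpha E_k\dot y_k&=\int\Theta(\vec u)\nabla\zeta_k-4\alpha^2\int\zeta_k(x-y_k)u_t^2-2\alpha\int(x-y_k)\,u_t\nabla u\cdot\nabla\zeta_k\\
&\quad+\int\partial_t\zeta_k\big[2\alpha(x-y_k)\ee-u_t\nabla u\big].
\end{align*}
The second term is $O(\NN^2)$. On $\Sigma_k$, we have \eqref{shell} and
\[ \|u_t\|_{L^2(\Sigma_k)}+\|\psi\|_{H^1(\Sigma_k)}+\|\psi\|_{L^{p+1}(\Sigma_k)}\lesssim e^{-\eta r/2}\NN. \]
So the third term, and the error made by replacing $\Theta(\vec u)$ by $\Theta(v,0)$, are bounded by a multiple of
\[ re^{-\eta r/2}\NN\big(e^{-\gamma r/2}+e^{-\eta r/2}\NN\big)\lesssim\NN^2+r^2e^{-(\gamma+\eta)r}. \]
Since $|\partial_t\zeta_k|\lesssim\NN$, the last term is bounded by a multiple of
\[ r\NN\big(e^{-\gamma r}+e^{-\eta r}\NN^2\big)\lesssim\NN^2+r^2e^{-2\gamma r}. \]
The numbers $\gamma+\eta$, $2\gamma$ and $(p+1)\gamma/2$ all exceed $1$. We conclude by Lemma~\ref{le:force}~(ii).
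\end{proof}

\section{Proofs of Theorems~\ref{th:1} and~\ref{th:2}}\label{S:3}

\subsection{Proof of Theorem~\ref{th:1}}
Here $o(1)$ refers to $t\to\infty$. Write $y=y_1-y_2=s\omega$ with $|\omega|=1$. By Proposition~\ref{pr:ode} and Lemma~\ref{le:force},
\begin{equation}\label{ode2}
\dot y_k=(-1)^{k+1}\Big(\frac{J_{3-k}}{J_1+J_2}\Lambda(\omega)+o(1)\Big)q(s)\,\omega+O\Big(\frac{q(s)}s\Big)+\tilde\epsilon_k(t),
\end{equation}
where the $o(1)$ is a \emph{scalar} and $\tilde\epsilon_k$ is integrable.

Replace $y_k$ by $y_k+\int_t^\infty\tilde\epsilon_k$. This changes $s$ by $o(1)$ and $\omega$ by $o(1/s)$. So we may assume that \eqref{ode2} holds with $\tilde\epsilon_k=0$, and still $y_k-\xi_k\to0$. Then
\begin{equation}\label{polar}
\dot s=(\Lambda(\omega)+o(1))q(s),\qquad|\dot\omega|\lesssim\frac{q(s)}{s^2},\qquad\ddt\frac1{q(s)}=\Lambda(\omega)+o(1).
\end{equation}

Suppose that $\Lambda(\omega(t))$ does not tend to $0$. Then $|\Lambda(\omega(t_n))|\ge2\lambda_0>0$ for some $t_n\to\infty$. Let $[t_n,t_n^*)$ be the maximal interval on which $|\Lambda(\omega)|>\lambda_0$. For large $n$, the function $s$ is monotone on this interval and $q(s)\le2|\dot s|/\lambda_0$. Therefore
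\[ \int_{t_n}^{t_n^*}|\dot\omega|\ud t\lesssim\frac1{\lambda_0}\int_{t_n}^{t_n^*}\frac{|\dot s|}{s^2}\ud t\le\frac1{\lambda_0\inf_{t\ge t_n}s(t)}. \]
The right-hand side tends to $0$ as $n\to\infty$. As $\Lambda$ is Lipschitz, $t_n^*=\infty$ for large $n$, and $\omega(t)$ converges to some $\omega_\infty$ with $\Lambda(\omega_\infty)\ne0$.

In all cases, $\Lambda(\omega(t))$ has a limit $\lambda$. By \eqref{polar}, $1/(tq(s))\to\lambda$, and so $\lambda\ge0$. Since $s-|\xi_1-\xi_2|\to0$, this proves the main statement. Inverting $q$ gives \eqref{law} and (ii). If $\lambda>0$, then \eqref{ode2} reads
\[ t\dot y_k\to(-1)^{k+1}\frac{J_{3-k}}{J_1+J_2}\,\omega_\infty, \]
which gives \eqref{dir}.\qed

\subsection{Proof of Theorem~\ref{th:2}}
\emph{Step 1. A symmetry class.} Write $x=(x_1,x')$ with $x'=(x_2,x_3)\in\mathbb C^2$. Let $\mathcal S$ be the space of $u\in H^1(\RR^5)$ such that, for all $\vartheta\in\RR$,
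\[ u(x)=u(x_1,e^{i\vartheta}x_2,e^{i\vartheta}x_3)=u(x_1,e^{2i\pi/\ell}x_2,x_3)=-u(x_1,\bar x_2,\bar x_3). \]
The polynomial $P(x')=\operatorname{Im}\big((x_2\bar x_3)^\ell\big)$ has these symmetries. An inspection of monomials shows that any polynomial in $x'$ with these symmetries has no term of degree less than $2\ell$, and that its part of degree $2\ell$ is a multiple of $P$. Continuous elements of $\mathcal S$ vanish on $\{P=0\}$, since each point of this set is fixed by a symmetry with sign $-1$.

Let
\[ J_*=\inf_{u\in\mathcal S\setminus\{0\}}\ \max_{s>0}J(su)>0. \]
Any $u\in\mathcal S\setminus\{0\}$ with $\langle J'(u),u\rangle=0$ satisfies $J(u)\ge J_*$. If $W\in\mathcal S$ is a bound state, this applies to $W\mathbf 1_{\{WP>0\}}$ and $W\mathbf 1_{\{WP<0\}}$ whenever they are non-zero. Hence
\begin{equation}\label{sign}
J(W)<2J_*\quad\Longrightarrow\quad WP\text{ does not change sign.}
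\end{equation}

We use the decomposition of Palais--Smale sequences \cite{BC}. A bounded sequence with $J'(u_n)\to0$ in $H^{-1}$ is, up to a subsequence and an error tending to $0$ in $H^1$, a finite sum of bound states with mutually diverging centers, and the energies add up. For $u_n\in\mathcal S$, the centers stay at bounded distance from the $x_1$-axis: otherwise the circle action would produce infinitely many bound states. So they can be taken on the axis, with bound states in $\mathcal S$. In particular, the bound states in $\mathcal S$ with $J\le\frac32J_*$ form a compact set modulo translations along the axis.

\emph{Step 2. A threshold solution.} Let $\mathcal S_{\rm odd}$ be the subspace of functions in $\mathcal S$ that are odd in $x_1$. Restricting to $\{x_1>0\}$, we see that $J(u)\ge2J_*$ if $u\in\mathcal S_{\rm odd}\setminus\{0\}$ and $\langle J'(u),u\rangle=0$. So, within this symmetry class, $\{E<2J_*\}$ is the disjoint union of two open sets:
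\begin{itemize}
\item $\mathcal P^+$, where $u=0$ or $\langle J'(u),u\rangle>0$;
\item $\mathcal P^-$, where $\langle J'(u),u\rangle<0$.
\end{itemize}
Both are forward invariant by \eqref{energy}.

Let $0<\epsilon<J_*$. We cut off and translate an almost minimizer for $J_*$, and extend it oddly. This gives $\Phi\in\mathcal S_{\rm odd}\setminus\{0\}$ with $\max_sJ(s\Phi)=J(\Phi)\le2J_*+\epsilon$. The solution with data $(s\Phi,0)$ starts in $\mathcal P^+$ for small $s>0$ and in $\mathcal P^-$ for large $s$. The two sets of $s>0$ for which it enters $\mathcal P^+$, respectively $\mathcal P^-$, are open and disjoint. By connectedness, some $s$ belongs to neither. The corresponding solution satisfies
\begin{equation}\label{thr}
2J_*\le E(\vec u(t))\le2J_*+\epsilon,\qquad2\alpha\int\|u_t\|_{L^2}^2\ud t\le\epsilon
\end{equation}
on its whole interval of existence. Since $J(s\Phi)>0$, its initial norm is at most some $B$ independent of $\epsilon$. We take $B^2>\frac{6(p+1)}{p-1}J_*$.

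Suppose that $\|\vec u(t_0)\|_\HH\le B$, and let $\tau=\tau(B)$. We have
\[ \Big(\ddt+2\alpha\Big)\langle u,u_t\rangle=\frac{p-1}2\|u\|_{H^1}^2+\frac{p+3}2\|u_t\|_{L^2}^2-(p+1)E(\vec u). \]
Integrate this against a fixed smooth probability density supported in $(t_0+\tau/2,t_0+\tau)$. After an integration by parts, the left-hand side is $O_B(\sqrt\epsilon)$ by \eqref{thr}. For small $\epsilon$, it follows that $\|\vec u(t_1)\|_\HH\le B$ for some $t_1\in(t_0+\tau/2,t_0+\tau)$. By iteration, $\vec u$ is global and bounded. By Remark~\ref{rk:bounded}, $D(t)\to0$.

For any $t_n\to\infty$, we may thus decompose $u(t_n)$ as in Step 1. The total energy lies in $[2J_*,3J_*)$, so one or two bound states appear. One with a bounded center would be odd in $x_1$. This is impossible, because the Dirichlet problem in a half-space has no non-zero $H^1$ solution \cite{EL}. So there are exactly two, each the odd reflection of the other, and each has energy at most $\frac32J_*$.

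Hence $\vec u(t)\in\TT_{\delta(t)}$ with $\delta(t)\to0$, for a compact set $\KK\subset\mathcal S$ of such bound states. Take for $\xi_k$ the centers $z_k$ of Lemma~\ref{le:dec}, and add to $\KK$ its translates along the axis by a bounded amount. We conclude that $\vec u$ is a 2-solitary wave.

\emph{Step 3. The force.} By uniqueness, the objects of Section~\ref{S:2} inherit the symmetries of $u$. We label the centers so that $z_1=-z_2=(r/2,0)$. Then $g_2(x_1,x')=-g_1(-x_1,x')$, and $g_1$ is supported in $\{x_1\ge3\}$. The Fourier transform of $G$ in $x'$ is $e^{-\langle k\rangle|x_1|}/(2\langle k\rangle)$, where $\langle k\rangle=(1+|k|^2)^{1/2}$. So the first component of $\FF$ is
\[ \FF_1=\frac1{2(2\pi)^4}\int_{\RR^4}|\hat g(k)|^2\ud k,\qquad\hat g(k)=\int g_1(x)\,e^{-\langle k\rangle x_1-ik\cdot x'}\ud x. \]
Fix $1<\gamma''<\gamma'$. If $\langle k\rangle\ge\gamma''$, Lemma~\ref{le:force}~(i) gives $|\hat g(k)|\lesssim e^{-3\langle k\rangle}e^{-\gamma''r/2}$.

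If $\langle k\rangle\le\gamma''$, we expand $e^{-ik\cdot x'}$ by Taylor's formula. With the factor $e^{-\langle k\rangle x_1}$ frozen, each term gives a polynomial in $k$ with the symmetries of $\mathcal S$. By Step 1,
\[ \hat g(k)=e^{-\langle k\rangle r/2}\big(c_\ell\,b\,P(k)+O(|k|^{2\ell+1})\big),\qquad b=\int g_1(x+z_1)e^{-x_1}P(x')\ud x. \]
The constant $c_\ell\ne0$ is identified by applying $P(\partial_k)$ to the term of degree $2\ell$. By Lemma~\ref{le:force}~(i),
\[ b=\int f(W_1^t)e^{-x_1}P+o(1). \]
So \eqref{sign} and the compactness of $\KK$ give $|b|\approx1$. The change of variables $k\mapsto k/\sqrt r$ now yields $\FF_1\approx r^{-2-2\ell}e^{-r}$.

Let $s$ be the first component of $y_1-y_2$, corrected by the integrable terms of \eqref{ode} as in the previous proof. Then $s=r+O(1)$ and $\dot s\approx s^{-2-2\ell}e^{-s}$. Thus $s^{2+2\ell}e^s\approx t$, which proves the theorem.\qed

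\section{Proofs of Theorems~\ref{th:3} and~\ref{th:4}}\label{S:4}

In this section $W_1,W_2$ are fixed, radial and non-degenerate, and $\TT_\delta$ is defined with this pair only. Set
\[ E_\infty=J_1+J_2,\qquad c=-\kappa\phi_{W_1}\phi_{W_2}\ne0. \]

\subsection{Preliminary results}
Given centers $\xi$, define the unstable and neutral coordinates of $\vec w=(w,w')$ by
\[ a_j(\vec w)=\frac{\langle(\nu_j+2\alpha)w+w',Y_j^\xi\rangle}{2\nu_j+2\alpha},\qquad n_k(\vec w)=\frac{\langle2\alpha w+w',\nabla W_k^\xi\rangle}{2\alpha\|\partial_{x_1}W_k\|_{L^2}^2}. \]
By the implicit function theorem, we can and do choose the centers of $\vec u\in\TT_\delta$ so that
\[ \vec\e=(\e,u_t)=\vec u-(R,0),\qquad R=W_1^\xi+W_2^\xi, \]
satisfies $n_k(\vec\e)=0$ and $\|\vec\e\|_\HH\lesssim\delta$. We write $a=(a_j(\vec\e))_j$ and $q=q(|\xi_1-\xi_2|)$. We also fix smooth functions $\theta_k$ with
\[ \theta_1^2+\theta_2^2=1,\qquad\theta_k=1\text{ on }B(\xi_k,\tfrac13|\xi_1-\xi_2|), \]
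and with derivatives $o(1)$.

\begin{lemma}\label{le:static}
In $\TT_\delta$, one has $\|J'(R)\|_{L^2}\lesssim q^\beta$ and
\begin{equation}\label{st1}
q\lesssim D,\qquad\|\vec\e\|_\HH\lesssim D+q^\beta,\qquad D\lesssim\|\vec\e\|_\HH+q^\beta.
\end{equation}
If $c>0$, there is $C>0$ such that
\begin{equation}\label{st2}
q+\|\vec\e\|_\HH^2\lesssim E(\vec u)-E_\infty+C|a|^2 .
\end{equation}
Along a solution,
\begin{equation}\label{st3}
|\dot\xi|\lesssim D,\qquad\dot a_j=\nu_ja_j+o(\|\vec\e\|_\HH)+O(q^\beta).
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho_-$ and $\rho_+$ be the minimum and the maximum of the two functions $\langle x-\xi_k\rangle^{-\frac{N-1}2}e^{-|x-\xi_k|}$. Then $\rho_-\rho_+\lesssim q$, and
\[ |J'(R)|=|f(R)-f(W_1^\xi)-f(W_2^\xi)|\lesssim\rho_-\rho_+^{p-1}\lesssim q^\beta\rho_+^{p-2\beta}. \]
This proves the first bound. Similarly,
\[ \big|F(R)-F(W_1^\xi)-F(W_2^\xi)-f(W_1^\xi)W_2^\xi-f(W_2^\xi)W_1^\xi\big|\lesssim q\,\rho_-^{\min(p-1,1)}, \]
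and the integral of the right-hand side is $o(q)$. By \eqref{tail} and dominated convergence,
\begin{equation}\label{JR}
J(R)=E_\infty-\int f(W_2^\xi)W_1^\xi+o(q)=E_\infty+(c+o(1))q .
\end{equation}

With the notation of Section~\ref{S:2}, we have $\dv\Theta(v,0)=-M\chi\psi\nabla v$. Hence $|\int\Theta(v,0)\nabla\zeta_1|\lesssim D$. By Lemma~\ref{le:force}, the left-hand side is $(|c|+o(1))q$. Thus $q\lesssim D$.

Non-degeneracy, applied to each $\theta_k\e$, gives
\[ \|\e\|_{H^1}\lesssim\|J''(R)\e\|_{H^{-1}}+\sum_k|\langle\e,\nabla W_k^\xi\rangle|. \]
The last sum is $O(\|u_t\|_{L^2})$ because $n_k(\vec\e)=0$. Together with
\begin{equation}\label{Jlin}
J'(u)=J'(R)+J''(R)\e+o(\|\e\|_{H^1})\quad\text{in }H^{-1},
\end{equation}
this proves \eqref{st1}.

For a single profile, the form $\langle L_kw,w\rangle+\|w'\|_{L^2}^2$ is coercive on the subspace where its unstable and neutral coordinates vanish. This is clear on the positive spectral subspace of $L_k$. Consider an eigenfunction with eigenvalue $-\nu(\nu+2\alpha)$, $\nu\ge0$. On this mode the constraint is $w'=-(\nu+2\alpha)w$, and the form equals $2\alpha(\nu+2\alpha)\|w\|_{L^2}^2$. Applying this coercivity to $\theta_k\vec\e$ and summing, we get
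\[ \langle J''(R)\e,\e\rangle+\|u_t\|_{L^2}^2\ge\mu\|\vec\e\|_\HH^2-C|a|^2. \]
Now \eqref{st2} follows from the Taylor expansion of $E$ at $(R,0)$, from \eqref{JR} and from $\beta>\frac12$.

Finally, differentiate $n_k(\vec\e)=0$ and $a_j(\vec\e)$ using
\[ \e_t=u_t+\sum_k\dot\xi_k\cdot\nabla W_k^\xi,\qquad u_{tt}+2\alpha u_t=-J'(u). \]
With \eqref{Jlin} and $\langle\nabla W_k^\xi,Y_j^\xi\rangle=o(1)$, this gives \eqref{st3}.
\end{proof}

\begin{lemma}\label{le:trap}
Let $\delta>0$ be small.
\begin{enumerate}
\item A solution that stays in $\TT_\delta$ for all $t\ge0$ is a 2-solitary wave with profiles $(W_1,W_2)$.
\item There is $\delta'>0$ such that any global solution with $\vec u(0)\in\TT_{\delta'}$ and $\inf_tE(\vec u(t))\ge E_\infty$ stays in $\TT_\delta$ for all $t\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Remark~\ref{rk:bounded}, $D\to0$. So $q\to0$ and $\vec\e\to0$ by \eqref{st1}.

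(ii) As long as $\vec u\in\TT_\delta$, estimate \eqref{eq:I} with $w=1$ and \eqref{energy} give
\[ D(t)^2\lesssim D(0)^2+E(\vec u(0))-E_\infty. \]
The right-hand side tends to $0$ with $\delta'$. By \eqref{st1}, $\vec u(t)\in\TT_{\delta/2}$ if $\delta'$ is small, and we conclude by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:4}~\emph{(i)}]
The energy decreases to $E_\infty$. By Lemma~\ref{le:trap}, started at $t_n$ for large $n$, $\vec u$ is a 2-solitary wave with profiles $(W_1,W_2)$. By Corollary~\ref{cor}, $q\lesssim t^{-1}$.

Take $\II\approx D^2$ from Lemma~\ref{le:ener}, and set $K=E(\vec u)-J(R)+\mu_0\II$ with $\mu_0>0$ small. By Lemma~\ref{le:static},
\[ |K|\lesssim\II+t^{-2\beta},\qquad\Big|\ddt J(R)\Big|\lesssim t^{-\beta}D. \]
With \eqref{energy} and \eqref{eq:I}, this gives
\[ \dot K\le-\mu\II+Ct^{-2\beta}\le-\mu'|K|+C't^{-2\beta} \]
for some $\mu'>0$. Integrating forward gives $K\lesssim t^{-2\beta}$. Since $K$ is bounded, integrating backward from $+\infty$ gives $-K\lesssim t^{-2\beta}$. Hence $\int_{t-1}^t\II\lesssim t^{-2\beta}$. As $\dot\II\lesssim\II$, we get $\II(t)\lesssim t^{-2\beta}$, and we conclude by \eqref{st1}.
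\end{proof}

From now on, $c>0$.

\subsection{Construction of 2-solitary waves}\label{S:4.2}
Let $(\xi,\vec\varphi)$ be as in Theorem~\ref{th:3}. Set $b_0=\|\vec\varphi\|_\HH+e^{-|\xi_1-\xi_2|/2}$ and $b=Cb_0$. For $|h|\le b$, the data \eqref{data} satisfy
\[ E(\vec u(0))-E_\infty\lesssim b^2,\qquad a(0)=h+O(b_0)+o(b). \]
We fix $C$ large, and then $\delta$ small, so that $|a(0)-h|\le b/4$.

As long as $|a|\le b/2$, estimates \eqref{energy} and \eqref{st2} give $q+\|\vec\e\|_\HH^2\lesssim b^2$. So the solution remains in $\TT_{o(1)}$, and $q^\beta=o(b)$. By \eqref{st3}, $\ddt|a|^2>0$ at a first time when $|a|=b/2$.

Let $T(h)$ be the first time when $|a|\ge b/2$, and suppose that it is finite for all $|h|\le b$. By this transversality, $T$ is continuous, and it vanishes for $|h|=b$. Then $h\mapsto a(T(h))$ is a continuous map of the closed ball with no zero, and on the sphere it is within $b/4$ of the identity. This contradicts Brouwer's theorem. So $T(h)=\infty$ for some $|h|\le b$. By Lemma~\ref{le:trap}~(i), the corresponding solution is a 2-solitary wave with profiles $(W_1,W_2)$.

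\subsection{Difference of two solutions}
We compare solutions in $X=H^{1/2}\times H^{-1/2}$, where no derivative of $f'$ is needed. Consider the linear equation
\begin{equation}\label{lin}
w_{tt}+2\alpha w_t-\Delta w+w=Vw\quad\text{on }[0,T]\times\RR^N .
\end{equation}
Let $\mathcal V=L^\infty_{t,x}+L^{(N+1)/2}_{t,x}$ if $N\ge2$, and $\mathcal V=L^\infty_{t,x}$ if $N=1$. For $N\ge2$, the Strichartz estimate \cite{St} bounds the norms $L^\infty_tX$ and $L_{t,x}^{2(N+1)/(N-1)}$ of a solution of the inhomogeneous free equation. The bound is in terms of the data in $X$ and of the source in $L^1_tL^2_x+L^{2(N+1)/(N+3)}_{t,x}$. By H\"older's inequality, the propagator of \eqref{lin} is therefore bounded on $X$, and it is a Lipschitz function of $V$ on bounded subsets of $\mathcal V$. For $N=1$ the energy estimate suffices.

Set $s=\max(p-1,\frac4{N+1})$. For any $\epsilon>0$,
\[ |f'(A+B)-f'(A)|\le\epsilon(1+|A|^s)+C_\epsilon|B|^s. \]
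For $N\ge2$, the exponent $s(N+1)/2$ is at least $2$, and for $N\ge3$ it is less than $2(N+1)/(N-2)$. By interpolation, or by Sobolev embedding if $N\le2$, we obtain:
\begin{equation}\label{Vcont}
\begin{gathered}
\text{among functions obeying the bounds of \S\ref{S:1.4}, the map } u\mapsto f'(u)\\
\text{is uniformly continuous from }L^\infty_tH^1\text{ to }\mathcal V.
\end{gathered}
\end{equation}

Let $\vec u$ be a solution in $\TT_\delta$. Using its centers $\xi(t)$, define for $\vec w\in X$
\[ w^+=|(a_j)_j|,\qquad w^0=|(n_k)_k|,\qquad w^-=\Big\|\vec w-\sum_ja_j\vec Y_j^\xi-\sum_k(n_k\cdot\nabla W_k^\xi,0)\Big\|_X, \]
where $a_j=a_j(\vec w)$ and $n_k=n_k(\vec w)$. Set $[w]=\max(w^+,w^0,w^-)$, so that $[w]\approx\|\vec w\|_X$. If $\tilde u$ is a second solution, with centers $\tilde\xi$, set
\[ \sigma(t)=|\xi(t)-\tilde\xi(t)|,\qquad V=\int_0^1f'\big(\tilde u+\vartheta(u-\tilde u)\big)\ud\vartheta . \]
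Then $u-\tilde u$ solves \eqref{lin}. If $\tilde u=u$, then \eqref{lin} is the linearized equation.

\begin{lemma}\label{le:hyp}
There exist $T,\delta_1>0$ such that, if both solutions belong to $\TT_{\delta_1}$ on $[0,T]$ and $\sigma(0)\le\delta_1$, every solution of \eqref{lin} satisfies
\begin{gather*}
w^+(T)\ge4w^+(0)-\tfrac1{10}[w(0)],\\
|w^0(T)-w^0(0)|\le\tfrac1{10}[w(0)],\qquad w^-(T)\le\tfrac1{10}[w(0)].
\end{gather*}
In particular, if $w^+(0)=[w(0)]$, then $w^+(T)=[w(T)]\ge3[w(0)]$.
\end{lemma}

\begin{proof}
Fix $T$, and let $o(1)$ refer to $\delta_1\to0$. By \eqref{st3}, the centers move by $o(1)$ on $[0,T]$. Write $\xi=\xi(0)$. By \eqref{Vcont}, we may replace $V$ by $f'(W_1^\xi)+f'(W_2^\xi)$, at the cost of an error $o(\|\vec w(0)\|_X)$.

Let $S_k(t)$ be the propagator for the potential $f'(W_k^\xi)$ alone. It multiplies each corresponding $\vec Y_j^\xi$ by $e^{\nu_jt}$ and fixes $(\partial_{x_i}W_k^\xi,0)$. By the spectral theorem, its norm on $X$ is $O(e^{-\mu t})$ on the subspace where the corresponding coordinates vanish.

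By finite speed of propagation, $\sum_kS_k(t)(\theta_k^2\vec w(0))$ solves the equation with both potentials, up to a source of size $o(\|\vec w(0)\|_X)$ in $L^2$. Hence, with the coordinates of $\vec w(0)$,
\[ \vec w(T)=\sum_je^{\nu_jT}a_j\vec Y_j^\xi+\sum_k(n_k\cdot\nabla W_k^\xi,0)+O_X\big((e^{-\mu T}+o(1))\|\vec w(0)\|_X\big), \]
where the implicit constant does not depend on $T$. We take $T$ large, and then $\delta_1$ small.
\end{proof}

\begin{lemma}\label{le:cone}
Let $\delta_2\ll\delta_1$. Assume that both solutions stay in $\TT_{\delta_2}$ for all $t\ge0$, and let $w=u-\tilde u$. At any time $t$ such that $\sigma(t)\le\delta_1$, the following hold.
\begin{enumerate}
\item If $w^0(t)\le\max(w^+(t),w^-(t))$, then $\sigma\le\delta_1$ on $[t-T,t+T]\cap[0,\infty)$.
\item If $\vec w(t)\ne0$, then $w^+(t)<[w(t)]$.
\item One has $[w(t+T)]\le\frac{11}{10}[w(t)]$ if $\sigma(t+T)\le\delta_1$.
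\end{enumerate}
\end{lemma}

\begin{proof}
We have
\[ \vec w=-\sum_k\big((\xi_k-\tilde\xi_k)\cdot\nabla W_k^\xi,0\big)+O(\sigma^2+\delta_2). \]
So, for $\delta_1$ small, $w^0\ge\frac12\sigma-C\delta_2$ and $w^\pm\le\frac14\sigma+C\delta_2$. The assumption of (i) then gives $\sigma(t)\lesssim\delta_2$. Since $|\dot\xi|+|\dot{\tilde\xi}|\lesssim\delta_2$ by \eqref{st3}, (i) follows.

If $w^+(t)=[w(t)]>0$, then (i) and Lemma~\ref{le:hyp} can be iterated. They give $[w(t+nT)]\ge3^n[w(t)]$ for all $n$, although $\vec w$ is bounded. This proves (ii). Finally, (iii) follows from (ii) at time $t+T$ and Lemma~\ref{le:hyp}.
\end{proof}

\subsection{End of the proof of Theorem~\ref{th:3}}
Write $\Omega=(\xi,\vec\varphi)$. For $\delta$ small, Lemma~\ref{le:trap}~(ii) shows that every 2-solitary wave with profiles $(W_1,W_2)$ and data \eqref{data} stays in $\TT_{\delta_2}$. Take two of them, with parameters $(\Omega,h)$ and $(\tilde\Omega,\tilde h)$, where $\|\Omega-\tilde\Omega\|\le\delta_1/2$. Their difference satisfies
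\[ \vec w(0)=\sum_j(h_j-\tilde h_j)\vec Y_j^\xi+O(\|\Omega-\tilde\Omega\|). \]
The sum has $w^+\ge\frac12|h-\tilde h|$ and $w^0+w^-=o(|h-\tilde h|)$. So Lemma~\ref{le:cone}~(ii) gives
\[ |h-\tilde h|\lesssim\|\Omega-\tilde\Omega\|. \]
Together with \S\ref{S:4.2}, this shows that $h=H(\Omega)$ exists, is unique and obeys the stated bound. Being bounded, $H$ is Lipschitz on its whole domain.

It remains to prove that $H$ is $C^1$. Fix $\Omega_0$, and let $u_0$ be the corresponding 2-solitary wave. The data \eqref{data} are a $C^1$ function of $(\Omega,h)$. Differentiate them at $(\Omega_0,H(\Omega_0))$ in a direction $(\Omega',h')$, and evolve the result by the equation linearized at $u_0$. Write the unstable coordinates at time $nT$ as $B_nh'-C_n\Omega'$, with $B_n$ and $C_n$ linear and bounded. By Lemma~\ref{le:hyp}, $|B_nh'|\gtrsim3^n|h'|$.

Fix $n$ and let $\Omega,\tilde\Omega\to\Omega_0$. By continuous dependence, $\sigma\le\delta_1$ on $[0,nT]$. By \eqref{Vcont}, $V\to f'(u_0)$ in $\mathcal V$ on this interval. Lemma~\ref{le:cone}~(iii) therefore gives
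\[ \big|B_n(H(\Omega)-H(\tilde\Omega))-C_n(\Omega-\tilde\Omega)\big|\le\big(C(\tfrac{11}{10})^n+o(1)\big)\|\Omega-\tilde\Omega\|. \]
Hence
\[ \limsup_{\Omega,\tilde\Omega\to\Omega_0}\frac{|H(\Omega)-H(\tilde\Omega)-B_n^{-1}C_n(\Omega-\tilde\Omega)|}{\|\Omega-\tilde\Omega\|}\lesssim2^{-n}. \]
It follows that $B_n^{-1}C_n$ is a Cauchy sequence in operator norm, and that $H$ is strictly differentiable at $\Omega_0$. A map that is strictly differentiable at every point is $C^1$.\qed

\subsection{Proof of Theorem~\ref{th:4}~(ii)}
Let $\vec U$ be given by Theorem~\ref{th:3} with $\vec\varphi=0$ and with $\xi_1,\xi_2$ on the $x_1$-axis. The isometries fixing this axis preserve the family \eqref{data} and act orthogonally on $h$. By uniqueness, $\vec U$ is invariant under them. It remains to compare two arbitrary 2-solitary waves $u$ and $\tilde u$ with profiles $(W_1,W_2)$. After time translations, both stay in $\TT_{\delta_2}$ for $t\ge0$.

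\emph{Step 1. Convergence in $X$.} For large $n$, choose times $t_n,\tilde t_n\to\infty$ at which the distance between the two centers equals $n$, for $u$ and for $\tilde u$ respectively. Passing to a subsequence and exchanging $u$ and $\tilde u$ if needed, we assume $\tau_n=\tilde t_n-t_n\ge0$. Choose an isometry $S_n$ such that $u$ and $\tilde u(\cdot+\tau_n)\circ S_n$ have the same centers at time $t_n$. Let $w$ be the difference of these two solutions.

We claim that $\sigma\le\delta_1$ and $[w]=w^-$ at all times $t_n-jT\ge0$, $j\in\mathbb N$. At $t_n$, we have $\sigma=0$ and $w^0=0$ by the choice of the centers, so the claim follows from Lemma~\ref{le:cone}~(ii). Assume it at a time $t\ge T$. Then $\sigma(t-T)\le\delta_1$ by Lemma~\ref{le:cone}~(i), and Lemma~\ref{le:hyp} gives
\[ [w(t)]\le\tfrac1{10}[w(t-T)],\qquad w^0(t-T)\le w^0(t)+\tfrac1{10}[w(t-T)]\le\tfrac15[w(t-T)]. \]
By Lemma~\ref{le:cone}~(ii), the claim holds at $t-T$.

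The first of these inequalities shows that $\|\vec w(t)\|_X\lesssim10^{-t/T}$ on $[T,t_n]$, uniformly in $n$. Also $\sigma\le\delta_1$ at some time in $[0,T)$. Since the centers of $\tilde u$ separate, this forces $\tau_n$ to be bounded, and then $S_n$ as well. Passing to the limit along a subsequence, we find $\tau$ and $S$ such that $\vec w(t)=\vec u(t)-\vec{\tilde u}(t+\tau)\circ S$ satisfies
\begin{equation}\label{Xconv}
\|\vec w(t)\|_X\lesssim e^{-\mu t}.
\end{equation}

\emph{Step 2. Convergence in $\HH$.} For $y\in\RR^N$, set $u^y=u(\cdot+y)-u$. By Plancherel's theorem,
\begin{equation}\label{besov}
\|\vec w\|_\HH^2\approx\|\vec w\|_X^2+\int_{\RR^N}\|\vec w^{\,y}\|_X^2\frac{\ud y}{|y|^{N+1}} .
\end{equation}
The function $u^y$ solves \eqref{lin} with a potential satisfying $|V|\lesssim f'(u)+f'(u(\cdot+y))$. Fix $T'$. By \eqref{Vcont}, on $[t,t+T']$ this potential is the sum of a uniformly bounded function and of a function that tends to $0$ in $\mathcal V$ as $t\to\infty$. The bounded part gives a source of size $O(\|u^y\|_{L^2})=O(|y|)$ in $L^2$.

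The free damped propagator decays exponentially in $X$. So, for $T'$ large and then $t$ large,
\[ \|\vec u^{\,y}(t+T')\|_X\le\tfrac12\|\vec u^{\,y}(t)\|_X+C|y|. \]
Decreasing $\mu$ if necessary, we deduce that, for some $t_0$ and all $t\ge t_0$,
\[ \|\vec u^{\,y}(t)\|_X\lesssim e^{-\mu t}\|\vec u^{\,y}(t_0)\|_X+|y|. \]
The same holds for $\tilde u(\cdot+\tau)\circ S$. In \eqref{besov}, we use these bounds for $|y|\le e^{-\mu t}$, and \eqref{Xconv} for $|y|>e^{-\mu t}$. Both regions contribute $O(e^{-\mu t})$. Thus $\|\vec w(t)\|_\HH\lesssim e^{-\mu t/2}$, which completes the proof.\qed

\end{document}
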